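# Bergman kernels on finite-volume towers without an index theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, direct proof of Yeung's theorem on the convergence of Bergman kernels and normalized $L^2$ Hodge numbers along a tower of coverings of a finite-volume Kähler manifold with bounded curvature. The proof uses no index theorem, heat kernel or $L^2$-Betti approximation theorem. A single scalar weight controls the behaviour at infinity. We also show that the theorem is false if its curvature hypothesis is read as a one-sided upper bound.

## 1. Introduction

Let $M=X/\Gamma$ be a connected Kähler manifold of complex dimension $n\ge1$, with universal cover $X$. A *tower* is a decreasing sequence of finite-index normal subgroups $\Gamma_i\subset\Gamma$ with trivial intersection. Put $M_i=X/\Gamma_i$ and $d_i=[\Gamma:\Gamma_i]$.

Write $H^p(N)$ for the Hilbert space of $L^2$ holomorphic $p$-forms on $N$. Its Bergman function is $\sum_k|s_k|^2$, where $(s_k)$ is an orthonormal basis. Let $B_i^p$ and $B^p$ be the Bergman functions of $M_i$ and $X$. They are invariant under deck transformations, so we also regard them as functions on $M$. Then
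$$
\int_M B_i^p=\frac{\dim H^p(M_i)}{d_i},
$$
and $\beta_p:=\int_M B^p$ is the von Neumann dimension of $H^p(X)$.

### Yeung's theorem

Theorem 1 of [Y2] makes four assumptions:

- (i) $M$ has finite volume.
- (ii) The sectional curvature is "uniformly bounded from above".
- (iii) The injectivity radius of $X$ has a positive lower bound.
- (C) $H^p(X)=0$ for $p<n$, and $H^n(X)\neq0$.

Its conclusion is that, for $0\le p\le n$,
$$
\text{(a)}\quad \frac{\dim H^p(M_i)}{d_i}\longrightarrow\beta_p,
\qquad\qquad
\text{(b)}\quad B_i^p\longrightarrow B^p\ \text{ pointwise}.
$$

Hypothesis (ii) should be read as a bound on the *absolute value* of the curvature. That is how [Y2] uses it: the proof appeals to the "bounded geometry" of $X$ and to Cheeger–Gromov [CG], who assume $|\sec|\le1$. With only a one-sided bound, (a) is false, as we show in §6.

We prove the following stronger form of the theorem.

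**Theorem 1.** *Suppose that $M$ is complete, has finite volume and has Ricci curvature bounded below. Suppose also that the volumes of the unit balls of $X$ have a positive lower bound. Then, for every tower:*

1. *For every $p$, we have $\limsup_i B_i^p\le B^p$ pointwise and $\limsup_i\dim H^p(M_i)/d_i\le\beta_p$.*
2. *If $H^{n-1}(X)=0$, then (a) and (b) hold for $p=n$.*

This contains Yeung's theorem in full. Hypothesis (iii) implies completeness. Bounded curvature gives the Ricci bound and, together with (iii) and volume comparison, the bound on unit balls. Under (C) we have $B^p=0$ for $p<n$, so part 1 gives (a) and (b) in those degrees. Part 2 gives them in degree $n$.

### Earlier work

For compact $M$, the result goes back to Rhodes [R], Yeung [Y1] and Donnelly [D], following Kazhdan [K]. Yoo and Yum [YY] removed (C) in the compact case, using Lück's approximation theorem [L].

For noncompact $M$, Chen and Fu [CF] proved (b) in top degree for Riemann surfaces. They also proved it for complete Kähler manifolds when $X$ and the ends of $M$ carry Donnelly–Fefferman potentials. Such potentials provide spectral gaps, which are not assumed here.

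The only earlier argument I know for the general statement is that of [Y2]. It rests on a noncompact version of Atiyah's covering index theorem,
$$
\sum_p(-1)^p\dim H^p(M)=\sum_p(-1)^p\beta_p
$$
(Lemma 2(i) there), for which it invokes the heat-kernel and exhaustion methods of [CG]. This identity does not hold as stated. For the hyperbolic thrice-punctured sphere, the left side is $1$ and the right side is $-1/2$. The argument also interchanges $\limsup_i$ and $\int_M$, which requires an estimate at infinity.

### What is new

The proof below needs no Euler characteristic and supplies the estimate at infinity. It has three steps.

1. Finite volume gives a function $\psi\ge0$ with $\Delta\psi\to-\infty$ (§3).
2. The weight $e^{-t\psi}$ confines low-energy forms to a compact set, so Fatou's lemma bounds their number (§4).
3. When there are few low-energy $(n-1,0)$-forms, Bessel's inequality gives the lower bound for $B_i^n$ (§5).

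The normal-family upper bound is the classical argument of Kazhdan and Donnelly. Densities of low-energy eigenforms are used in [B] and [CF], and the use of weights follows Andreotti–Vesentini and Hörmander. The function $\psi$ is a Lyapunov function of the kind familiar from recurrent diffusions.

## 2. Standard tools

We write $\Delta=\operatorname{div}\operatorname{grad}$. Pointwise inner products are $\langle\cdot,\cdot\rangle$, and $L^2$ inner products are $(\cdot,\cdot)$. Functions on $M$ are lifted to its covers without change of notation. Besides local elliptic theory and the Kähler identities, we use four facts.

**(T1) Injectivity.** A compact set $Q\subset X$ injects into $M_i$ for large $i$, since only finitely many $\gamma\in\Gamma$ satisfy $\gamma Q\cap Q\ne\emptyset$. By normality, every $\Gamma$-translate of $Q$ then injects too. Forms supported in $Q$ can then be regarded as forms on $M_i$.

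**(T2) Cutoffs.** A complete manifold has smooth compactly supported functions $0\le\chi_j\le1$ with $\chi_j\to1$ and $|d\chi_j|\le1/j$.

Consequently, an $L^2$ form $s$ of type $(p,0)$ with $\bar\partial^*\bar\partial s=0$ is holomorphic. Indeed, pairing with $\chi_j^2s$ gives $\|\chi_j\bar\partial s\|\le2\|s\|/j$. In the same way, an $L^2$ harmonic function is constant.

**(T3) Mean value inequality.** Under the hypotheses of Theorem 1, for each $A\ge0$ there is a constant $C$ such that every smooth $F\ge0$ on $X$ with $\Delta F\ge-AF$ satisfies
$$
F(x)\le C\int_{\operatorname{Ball}(x,1)}F\qquad\text{for all }x\in X.
$$
The Li–Schoen inequality [LS, Theorem 2.1] says that, under a lower Ricci bound, the value of a nonnegative subharmonic function at the centre of a unit ball is at most a uniform constant times its average on the ball. Apply it to $e^{\sqrt A\,\tau}F(x)$ on $X\times\mathbb R$.

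**(T4) Bochner–Kodaira formula.** Give the holomorphic bundle $\Lambda^{p,0}$ the metric $|\cdot|^2e^{-\phi}$, where $\phi$ is smooth and real, and let $\nabla$ be its Chern connection. With adjoints taken for this metric,
$$
2\bar\partial^*\bar\partial=\nabla^*\nabla+R_p-\tfrac12\Delta\phi .
$$
The eigenvalues of the endomorphism $R_p$ are sums of $p$ Ricci eigenvalues. This is the usual identity $2\bar\partial^*\bar\partial=\nabla^*\nabla-\sqrt{-1}\Lambda\Theta$ for sections of a Hermitian holomorphic bundle with curvature $\Theta$.

### The pointwise upper bound

Let $(s_k)$ be an orthonormal basis of a Hilbert space $W$ of $(p,0)$-forms with continuous point evaluations. Let $(e_\nu)$ be an orthonormal basis of $\Lambda^{p,0}_x$. Parseval's identity gives
$$
\sum_k|s_k(x)|^2=\sum_{\nu=1}^{\binom np}\ \max_{s\in W,\ \|s\|_W\le1}|\langle s(x),e_\nu\rangle|^2. \tag{1}
$$
Take any forms $s_i\in H^p(M_i)$ of norm at most $1$ and lift them to $X$. By (T1) and Montel's theorem, every subsequence has a further subsequence converging locally uniformly to an element of $H^p(X)$ of norm at most $1$. Applying this to the maximizers in (1) gives
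$$
\limsup_i B_i^p(x)\le B^p(x). \tag{2}
$$

## 3. The weight

Call a function an *exhaustion* if its sublevel sets are compact.

**Lemma 2.** *There is a smooth $\psi\ge0$ on $M$ such that $-\Delta\psi$ is an exhaustion.*

*Proof.* If $M$ is compact, take $\psi=0$. Otherwise, exhaust $M$ by connected smooth domains $\Omega_1\Subset\Omega_2\Subset\cdots$ with $\operatorname{vol}(M\setminus\Omega_k)\le2^{-k}$. Choose smooth compactly supported functions $0\le\xi_k\le1$ equal to $1$ on $\Omega_k$. Then $f=\sum_k(1-\xi_k)$ is a smooth, nonnegative, integrable exhaustion.

Fix a nonzero function $0\le\eta\in C_c^\infty(\Omega_1)$, and solve
$$
(-\Delta+\eta)\psi_k=f\ \text{ in }\Omega_k,\qquad \psi_k=0\ \text{ on }\partial\Omega_k.
$$
The maximum principle gives $0\le\psi_k\le\psi_{k+1}$ on $\Omega_k$. The outward normal derivative of $\psi_k$ is nonpositive, so integration gives
$$
\int\eta\psi_k\le\int_M f<\infty.
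$$
Hence $(\psi_k)$ is bounded at some point of $\Omega_1$.

For fixed $l$, the functions $\psi_k-\psi_l$ with $k\ge l$ form an increasing sequence of nonnegative solutions of $(-\Delta+\eta)u=0$ on $\Omega_l$. By Harnack's principle they converge locally smoothly. So $\psi=\lim\psi_k$ is smooth and nonnegative, and $-\Delta\psi=f-\eta\psi$ equals $f$ outside a compact set. ∎

Fix $p$. For $0<t\le1$, give the $(p,0)$-forms on $M_i$ the metric $|s|_t^2=|s|^2e^{-t\psi}$, with $L^2$ norm $\|s\|_t$. Let $L$ be the Friedrichs extension of $2\bar\partial^*\bar\partial$ for this metric.

The function $U=\frac12(\max\Delta\psi-\Delta\psi)$ is a nonnegative exhaustion. By (T4) and the Ricci bound,
$$
L=\nabla^*\nabla+V,\qquad V\ge tU-a, \tag{3}
$$
where the constant $a\ge0$ is independent of $i$ and $t$. Hence
$$
\|\nabla s\|_t^2+t\int_{M_i}U|s|_t^2\le2\|\bar\partial s\|_t^2+a\|s\|_t^2. \tag{4}
$$
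This holds for compactly supported $s$, and by closure on the whole form domain of $L$. Since $U$ is an exhaustion of $M_i$, inequality (4) and Rellich's theorem show that $L$ has compact resolvent.

For $0<\lambda\le\frac12$, let $W^p(i,t,\lambda)$ be the span of the eigenforms of $L$ with eigenvalue at most $\lambda$. This space is finite-dimensional and invariant under $\Gamma/\Gamma_i$.

The sign $\psi\ge0$ has two consequences. First, an $L^2$ holomorphic form $s$ has finite weighted norm, and the approximations $\chi_js$ show that $s\in\ker L$. Thus
$$
H^p(M_i)\subset W^p(i,t,\lambda). \tag{5}
$$
Second, if a smooth compactly supported form $w$ is orthogonal to $W^p(i,t,\lambda)$ for the weighted product, then
$$
\lambda\|w\|_t^2\le2\|\bar\partial w\|_t^2\le2\|\bar\partial w\|^2. \tag{6}
$$

## 4. Counting low-energy forms

**Proposition 3.** *If $t_j\to0$ and $\lambda_j\to0$, then*
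$$
\limsup_{j\to\infty}\ \limsup_{i\to\infty}\ \frac{\dim W^p(i,t_j,\lambda_j)}{d_i}\le\beta_p.
$$

*Proof.* The sets $K_j=\{U\le t_j^{-2}\}\subset M$ are compact and eventually contain any given compact set. It suffices to bound the upper limit along $i=i_j$, for every sequence $i_j\to\infty$ that grows fast enough. By (T1), we may therefore assume that every unit ball of $X$ centred above $K_j$ injects into $M_{i_j}$.

Put $W_j=W^p(i_j,t_j,\lambda_j)$. Let $\rho_j=\sum_k|s_k|_{t_j}^2$, where $(s_k)$ is a basis of $W_j$ that is orthonormal for the weighted product. Then $\rho_j$ descends to $M$, and
$$
\int_M\rho_j=\frac{\dim W_j}{d_{i_j}}.
$$

*Step 1: little mass lies outside $K_j$.* Summing (4) over the basis gives $t_j\int_MU\rho_j\le(a+1)\int_M\rho_j$. Therefore
$$
\int_{M\setminus K_j}\rho_j\le(a+1)\,t_j\int_M\rho_j. \tag{7}
$$

*Step 2: $\rho_j$ is uniformly bounded on $K_j$.* Write $t=t_j$. By (3), every smooth $(p,0)$-form $u$ satisfies
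$$
\Delta|u|_t^2\ \ge\ -2\operatorname{Re}\langle\nabla^*\nabla u,u\rangle_t\ \ge\ -(2a+1)|u|_t^2-|Lu|_t^2.
$$
For $s\in W_j$ with $\|s\|_t\le1$, set
$$
F=\sum_{m\ge0}|L^ms|_t^2.
$$
The operator $L$ has norm at most $\frac12$ on the finite-dimensional space $W_j$. So the series converges locally smoothly, and $\int_{M_{i_j}}F\le\frac43$. Summing the preceding inequality over $u=L^ms$ gives $\Delta F\ge-(2a+2)F$. Applying (T3) to the lift of $F$, we obtain
$$
|s|_t^2+|Ls|_t^2\le F\le C\qquad\text{above }K_j, \tag{8}
$$
with $C$ independent of $j$ and $s$. By (1), $\rho_j\le\binom npC$ on $K_j$.

*Step 3: $\limsup_j\rho_j\le B^p$ pointwise.* Take any $s_j\in W_j$ with $\|s_j\|_{t_j}\le1$ and lift them to $X$. By (8), both $s_j$ and $Ls_j$ are locally uniformly bounded. The coefficients of $L$ converge locally smoothly as $t_j\to0$. By interior elliptic estimates, every subsequence of $(s_j)$ has a further subsequence converging in $C^1_{\rm loc}$ to some form $s$.

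On $M_{i_j}$ we have $\|s_j\|_{t_j}\le1$ and $2\|\bar\partial s_j\|_{t_j}^2\le\lambda_j\to0$. So (T1) gives $\|s\|\le1$ and $\bar\partial s=0$. Applying this to the maximizers in (1) proves the claim.

Since $M$ has finite volume, Step 2 allows us to apply the reverse Fatou lemma to $\mathbf 1_{K_j}\rho_j$. With (7) and Step 3, this gives
$$
\limsup_j\int_M\rho_j=\limsup_j\int_{K_j}\rho_j\le\int_MB^p=\beta_p.\qquad∎
$$

Part 1 of Theorem 1 follows from (2), (5) and Proposition 3.

## 5. The lower bound in top degree

Assume that $H^{n-1}(X)=0$, and fix $x\in X$. Norms and inner products without a subscript are unweighted.

Take a small coordinate ball centred at $x$ that injects into $M$. Let $\alpha$ be a radial bump function in this ball times $dz_1\wedge\dots\wedge dz_n$. The $L^2$ product of $(n,0)$-forms does not depend on the metric. So, by the Euclidean mean value property, we can normalize $\alpha$ so that
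$$
|(s,\alpha)|=|s(x)|
$$
for every holomorphic $n$-form $s$ on the ball. Regard $\alpha$ also as a form on each $M_i$, and decompose it orthogonally:
$$
\alpha=h+q\ \text{ on }X,\qquad \alpha=h_i+q_i\ \text{ on }M_i,
$$
where $h$ and $h_i$ are its projections to $H^n(X)$ and $H^n(M_i)$. By (1), $\|h\|^2=B^n(x)$ and $\|h_i\|^2=B_i^n(x)$. Thus the inequality $\liminf_iB_i^n(x)\ge B^n(x)$ is equivalent to
$$
\limsup_i\|q_i\|\le\|q\|. \tag{9}
$$

**Splitting the complement of $H^n(M_i)$.** Let $\mathcal C_i$ be the space of smooth compactly supported $(n-1,0)$-forms $w$ on $M_i$ with $\partial^*w=0$. The $\partial$- and $\bar\partial$-Laplacians of a Kähler metric agree, so
$$
\|\bar\partial w\|=\|\partial w\|\qquad(w\in\mathcal C_i). \tag{10}
$$

The closure of $\partial\mathcal C_i$ is $H^n(M_i)^\perp$. Indeed, holomorphic $n$-forms are annihilated by $\partial^*=-*\bar\partial\,*$, so they are orthogonal to $\partial\mathcal C_i$. Conversely, $\partial\mathcal C_i$ contains $\partial\partial^*u=\bar\partial^*\bar\partial u$ for every smooth compactly supported $(n,0)$-form $u$. An $L^2$ form orthogonal to all of these is harmonic, hence holomorphic by (T2).

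Take cutoffs $\chi_j$ on $X$ as in (T2), for $j\ge2$. Choose $0<t_j\le1/j$ so small that $e^{t_j\psi}\le2$ on $\operatorname{supp}\chi_j$. Fix $j$, and let $i$ be so large that $\operatorname{supp}\chi_j\cup\operatorname{supp}\alpha$ injects into $M_i$. Put
$$
W=W^{n-1}(i,t_j,1/j).
$$
Let $\mathcal C'\subset\mathcal C_i$ consist of the forms orthogonal to $W$ for the weighted product, and let $Z$ be the closure of $\partial\mathcal C'$. Since $\mathcal C'$ has codimension at most $\dim W$ in $\mathcal C_i$, there is an orthogonal decomposition
$$
H^n(M_i)^\perp=E\oplus Z,\qquad \dim E\le\dim W.
$$
Both summands are invariant under $\Gamma/\Gamma_i$. Writing $P_E$ and $P_Z$ for the orthogonal projections, we have $\|q_i\|^2=\|P_E\alpha\|^2+\|P_Z\alpha\|^2$.

**The component in $E$.** The $d_i$ translates $\gamma\alpha$, for $\gamma\in\Gamma/\Gamma_i$, have disjoint supports. Their projections to $E$ all have the same norm. Bessel's inequality, summed over an orthonormal basis of $E$, gives
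$$
d_i\|P_E\alpha\|^2=\sum_\gamma\|P_E(\gamma\alpha)\|^2\le\|\alpha\|^2\dim E. \tag{11}
$$

**The component in $Z$.** Regard $\chi_jh$ as a form on $M_i$. For $w\in\mathcal C'$, integration by parts gives
$$
(\alpha,\partial w)=(\alpha-\chi_jh,\partial w)+(\partial^*(\chi_jh),w).
$$
Since $\partial^*h=0$, we have $|\partial^*(\chi_jh)|\le|h|/j$. By the choice of $t_j$, followed by (6) and (10),
$$
\int_{\operatorname{supp}\chi_j}|w|^2\le2\|w\|_{t_j}^2\le4j\,\|\partial w\|^2.
$$
The Cauchy–Schwarz inequality now yields
$$
\|P_Z\alpha\|\le\|\alpha-\chi_jh\|+\frac{2\|h\|}{\sqrt j}, \tag{12}
$$
where the norms on the right may be computed on $X$.

**Conclusion.** Combining (11) and (12),
$$
\limsup_i\|q_i\|^2\le
\Big(\|\alpha-\chi_jh\|+\frac{2\|h\|}{\sqrt j}\Big)^2
+\|\alpha\|^2\limsup_i\frac{\dim W^{n-1}(i,t_j,1/j)}{d_i}.
$$
Let $j\to\infty$. The first term tends to $\|\alpha-h\|^2=\|q\|^2$. The second tends to $0$ by Proposition 3, because $\beta_{n-1}=0$. This proves (9).

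Together with (2), it follows that $B_i^n\to B^n$ pointwise, which is (b). Fatou's lemma then gives
$$
\liminf_i\frac{\dim H^n(M_i)}{d_i}=\liminf_i\int_MB_i^n\ge\beta_n.
$$
Part 1 gives the opposite inequality for the upper limit, so (a) holds. Theorem 1 is proved. ∎

## 6. An upper curvature bound alone is not enough

This section is independent of the proof above. It justifies our reading of (ii).

**Proposition 4.** *There is a Kähler surface $M$ with $\sec\le0$ that satisfies (i), (iii) and (C), admits a tower, and has $\dim H^1(M_i)=\infty$ for all $i$. Since $\beta_1=0$, conclusion (a) fails for $p=1$.*

*Proof.* Let $Y=\mathbb C\setminus\{\pm\sqrt{-1}\}$, with its complete hyperbolic metric $g_Y$ of finite area. Put
$$
S=\{(z,y)\in Y\times\mathbb C:\ y^2=\sin\pi z\}.
$$
This is a connected Riemann surface, and $z:S\to Y$ is a proper double cover branched over the integers. The form $dz/y$ is holomorphic and nowhere zero.

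The holomorphic forms
$$
\theta_b=\frac{\sin bz}{z}\,\frac{dz}{y},\qquad 0<b\le1,
$$
are linearly independent. They are also square integrable. Indeed,
$$
\frac{|\sin bz|^2}{|z|^2\,|\sin\pi z|}\le\frac{C}{1+(\operatorname{Re}z)^2}\cdot\frac{e^{2|\operatorname{Im}z|}}{|\sin\pi z|}.
$$
The last factor has period $1$. It is integrable on a vertical strip of width $1$, because $\pi>2$ and the zeros of $\sin\pi z$ are simple.

The form $\theta_1$ does not vanish over any integer, so
$$
g=z^*g_Y+|\theta_1|^2
$$
is a smooth metric on $S$ of finite area. It is complete because $z$ is proper and $g\ge z^*g_Y$. Locally $g=(e^{u_1}+e^{u_2})|d\zeta|^2$ with $u_1$ and $u_2$ subharmonic. Hence $\log(e^{u_1}+e^{u_2})$ is subharmonic, so $g$ has nonpositive curvature.

Let $M=S\times S$. It has finite volume and $\sec\le0$. By the Cartan–Hadamard theorem, $X=\widetilde S\times\widetilde S$ has infinite injectivity radius. The group $\pi_1(M)$ is a product of two countable free groups. It is therefore countable and residually finite, so a tower exists.

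It remains to check (C). The surface $\widetilde S$ is complete and has infinite area, so by (T2) it has no nonzero $L^2$ holomorphic function. Fubini's theorem, applied to each coefficient of a form, gives $H^0(X)=H^1(X)=0$. Since $\widetilde S$ maps nonconstantly to $Y$, it is biholomorphic to the disc. In disc coordinates, $d\zeta_1\wedge d\zeta_2$ is a nonzero element of $H^2(X)$.

Finally, $S$ has finite area, so the pullbacks of the $\theta_b$ from the first factor lie in $H^1(M)$. Their lifts lie in every $H^1(M_i)$. ∎

I make no claim about the case $p=n$ under a one-sided upper curvature bound alone.
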